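\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled]{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}
\newcommand{\tO}{\tilde{O}}

\title{Tight Bounds for Approximating Minimum Weight Cycle\\ in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the round complexity of approximating Minimum Weight Cycle (MWC) in an $n$-node CONGEST network of diameter $D$.

For directed weighted graphs we give a $(2+\epsilon)$-approximation in $\tO(n^{3/5}+\sqrt{n}D^{1/4}+D)$ rounds. This improves the previous bound of $\tO(n^{2/3}+D)$, and it matches the known $\tilde\Omega(n^{3/5})$ lower bound whenever $D\le n^{2/5}$.

For undirected weighted graphs we give a $(k+\epsilon)$-approximation in $\tO(n^{(k+1)/(2k+1)}+D)$ rounds for every integer $k\ge2$. With known lower bounds, this determines the complexity of every non-integer constant ratio above 2. The conclusion is unconditional for $k\in\{2,3,5\}$ and assumes the Erd\H{o}s girth conjecture otherwise.

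For undirected unweighted graphs of girth $g$ we compute a value between $g$ and $\lceil\alpha g\rceil$ in $\tO(n^{1/\alpha}+D)$ rounds, for every real $\alpha>1$. This yields the first $(1+\epsilon)$-approximation of girth whose round complexity is polynomially sublinear when $D$ is.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a network whose links may be directed and may carry weights. The Minimum Weight Cycle (MWC) problem asks for the weight $g$ of a lightest cycle of $G$. When $G$ is undirected and unweighted, $g$ is its girth. In the CONGEST model $g$ can be computed in $\tO(n)$ rounds\footnote{The notation $\tO,\tilde\Omega,\tilde\Theta$ suppresses factors polylogarithmic in $n$.} using all pairs shortest paths~\cite{HW12,BN19,MR22}.

Manoharan and Ramachandran~\cite{MR22,MR24} showed that in directed graphs and in weighted graphs this is optimal for every constant ratio below 2, while ratio $2+\epsilon$ admits sublinear algorithms. They asked whether the remaining gaps for approximate MWC can be reduced, and what the complexity of girth is. Two recent papers~\cite{CCD26,CLM26} made substantial progress and left the following picture.
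\begin{itemize}
\item In directed graphs, the complexity of $(2+\epsilon)$-approximation lay between $n^{3/5}$ and $n^{2/3}$.
\item In undirected weighted graphs, the bounds met only for ratios within $o(1)$ of an integer.
\item For girth, no polynomially sublinear bound valid for all $g$ was known at any constant ratio below 2.
\end{itemize}
We close the first gap for $D\le n^{2/5}$, and the second for all $D$ and all non-integer ratios, by showing that the known lower bounds are tight. For girth we show that there is no threshold at ratio 2. Exact girth remains open.

\subsection{Preliminaries}

\noindent\textbf{The CONGEST Model.}
The nodes of $G$ have $O(\log n)$-bit identifiers and unbounded local computation. In each synchronous round, a node may send $O(\log n)$ bits to each neighbor. Links carry messages both ways, whatever their direction or weight. We write $D$ for the diameter of the underlying undirected unweighted graph. Any $M$ messages can be broadcast to all nodes in $O(M+D)$ rounds, and a sum or minimum can be aggregated in $O(D)$ rounds~\cite{Pel00}. In particular, we may assume that all nodes know $n$ and an upper bound on $D$ that is tight up to a factor 2, and we use this bound in place of $D$.

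\medskip\noindent\textbf{Notation.}
Weights are positive integers bounded by a polynomial in $n$, and $G$ has no loops. A closed walk has at least one edge. The quantities $\alpha$, $k$ and $\epsilon$ are constants, $n$ is sufficiently large, and $c$ is a sufficiently large constant. Our algorithms are randomized, and their guarantees hold with high probability (w.h.p.) in $n$.

\begin{definition}
An \textbf{$\alpha$-approximation of MWC} is a value $\hat g$, known to all nodes, with $g\le\hat g\le\alpha g$. If $G$ has no cycle then $g=\infty$.
\end{definition}

\begin{note}\label{note:lb}
We use the following lower bound from~\cite{CLM26} and, independently,~\cite[Theorem 2]{CCD26}. Let $k\ge2$ be an integer for which there are $N$-vertex graphs with $\Omega(N^{1+1/k})$ edges and girth greater than $2k$. Such graphs exist for $k\in\{2,3,5\}$, and the Erd\H{o}s girth conjecture asserts that they exist for all $k$. Then for every constant $\alpha<k+1$, an $\alpha$-approximation of MWC requires $\tilde\Omega(n^{(k+1)/(2k+1)})$ rounds. This holds in directed unweighted graphs and in undirected weighted graphs, even when $D=O(\log n)$. In addition, $\Omega(D)$ rounds are needed for any ratio.
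\end{note}

\subsection{Our Results}

Table~\ref{tab} compares our bounds with earlier ones. In Theorems~\ref{thm:dir} and~\ref{thm:und}, part B follows at once from part A and Note~\ref{note:lb}.

\begin{table}[t]
\caption{{\it Rounds for $\alpha$-approximate MWC,} omitting polylogarithmic factors and an additive $D$. The lower bounds are from earlier work. $^*$Assumes the girth conjecture unless $k\in\{3,5\}$. $^\dagger$The output is at most $\lceil\alpha g\rceil$.}\label{tab}
\centering\medskip
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Ratio}&\textbf{Lower Bound}&\textbf{Previous Upper Bound}&\textbf{This Paper}\\\hline\hline
\multicolumn{4}{|c|}{\textbf{Directed Graphs, Weighted or Unweighted}}\\\hline
$2<\alpha<3$&$n^{3/5}$&$n^{2/3}$ \cite{CLM26}&$n^{3/5}+\sqrt nD^{1/4}$\\\hline
\multicolumn{4}{|c|}{\textbf{Undirected Weighted Graphs}}\\\hline
$2<\alpha<3$&$n^{3/5}$&$\min\big(n^{2/3},\,n^{\frac{\alpha}{2\alpha-1}}+n^{\frac1{\alpha-1}}\big)$ \cite{MR24,CCD26}&$n^{3/5}$\\\hline
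$3\le k<\alpha<k+1$&$n^{\frac{k+1}{2k+1}}$ $^*$&$n^{\frac{\alpha}{2\alpha-1}}$ \cite{CCD26}&$n^{\frac{k+1}{2k+1}}$\\\hline
\multicolumn{4}{|c|}{\textbf{Undirected Unweighted Graphs}}\\\hline
$1<\alpha<2$&$\sqrt n$ \cite{FHW12}&$n$ \cite{HW12}&$n^{1/\alpha}$ $^\dagger$\\\hline
\end{tabular}
\end{table}

\medskip\noindent\textbf{Directed Graphs.}
Our main result attains the lower bound with a ratio just above 2.

\begin{theorem}\label{thm:dir}
Let $G$ be a directed weighted (or unweighted) graph.
\begin{enumerate}[label=\Alph*.]
\item For every $\epsilon>0$, a $(2+\epsilon)$-approximation of MWC can be computed in $\tO(n^{3/5}+\sqrt nD^{1/4}+D)$ rounds.
\item For every $2<\alpha<3$, the round complexity of $\alpha$-approximate MWC on graphs with $D\le n^{2/5}$ is $\tilde\Theta(n^{3/5})$.
\end{enumerate}
\end{theorem}

The bound in part A is always $\tO(n^{2/3}+D)$, and it is polynomially smaller when $D$ is polynomially below $n^{2/3}$.

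\medskip\noindent\textbf{Undirected Weighted Graphs.}
The upper bound of~\cite{CCD26} decreases continuously with $\alpha$, while the lower bound is a step function. We show that the step function is the right answer.

\begin{theorem}\label{thm:und}
Let $G$ be an undirected weighted graph and let $k\ge2$ be an integer.
\begin{enumerate}[label=\Alph*.]
\item For every $\epsilon>0$, a $(k+\epsilon)$-approximation of MWC can be computed in $\tO(n^{(k+1)/(2k+1)}+D)$ rounds.
\item For every $k<\alpha<k+1$, the round complexity of $\alpha$-approximate MWC is $\tilde\Theta(n^{(k+1)/(2k+1)}+D)$. For $k\notin\{2,3,5\}$ the lower bound assumes the girth conjecture.
\end{enumerate}
\end{theorem}

\noindent\textbf{Undirected Unweighted Graphs.}
With directions or weights, every constant ratio below 2 takes $\tilde\Omega(n)$ rounds~\cite{MR22}. Girth behaves differently.

\begin{theorem}\label{thm:girth}
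Let $G$ be an undirected unweighted graph of girth $g$.
\begin{enumerate}[label=\Alph*.]
\item For every real $\alpha>1$, a value $\hat g$ with $g\le\hat g\le\lceil\alpha g\rceil$ can be computed in $\tO(n^{1/\alpha}+D)$ rounds.
\item For every $0<\epsilon<1$, a $(1+\epsilon)$-approximation of $g$ can be computed in $\tO(n^{1-\Omega(\epsilon)}+D)$ rounds.
\end{enumerate}
\end{theorem}

\subsection{Prior Work}

In the sequential setting, Chechik, Liu, Rotem and Sidford~\cite{CLRS20} approximated directed MWC by using sampled vertices to prune shortest path searches. This method was sharpened to ratio $2+\epsilon$ in~\cite{DV20} and to ratio 2 in~\cite{CL21}, in $\tO(m\sqrt n)$ time for $m$ edges. In the CONGEST model, ratio $2+\epsilon$ (and ratio 2 without weights) was obtained for directed graphs in $\tO(n^{4/5}+D)$ rounds in~\cite{MR24}, and in $\tO(n^{2/3}+D)$ rounds in~\cite{CLM26}.

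For undirected weighted graphs, ratio $2+\epsilon$ was known in $\tO(n^{2/3}+D)$ rounds~\cite{MR24}. In $\tO(n^{(k+1)/(2k+1)}+D)$ rounds, \cite{CLM26} obtains ratio $2k-1+o(1)$ for integers $k\ge2$, and \cite{CCD26} obtains ratio $k+1$ for real $k\ge(1+\sqrt5)/2$.

Exact girth takes $O(n)$ rounds~\cite{HW12}, and also $\tO(g\,n^{1-1/\Theta(g)}+D)$ rounds~\cite{CFG20}, which is polynomially sublinear for constant $g$. Every constant ratio below 2 requires $\tilde\Omega(\sqrt n)$ rounds~\cite{FHW12}. Ratio $2-1/g$ was obtained in $\tO(\sqrt{ng}+D)$ rounds~\cite{PRT12} and later in $\tO(\sqrt n+D)$ rounds~\cite{MR22}. Each integer ratio $f>2$ takes $\tO(n^{1/f}+D)$ rounds~\cite{CLM26}.

\subsection{Our Techniques}

\noindent\textbf{Directed Graphs.}
We start from the pruning method of~\cite{CLRS20,DV20,CL21}. With $q$ sampled landmarks, each source has a short label that confines its search to about $n/q$ vertices. The obstacle is that choosing the label uses distances between landmarks. Broadcasting them takes $q^2$ rounds, and $q^2+n/q$ is never below $n^{2/3}$.

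Our main new idea avoids this broadcast. We let a search be pruned by the labels of \emph{all} vertices on its current path, and not only by the label of its source. Pruning can then be simulated backwards from each landmark. The landmarks release their distances in stages, and each stage doubles the number of distances released while halving the number of landmarks that a vertex still hears from. Thus all labels are computed in about $q$ rounds. This is efficient for cycles with at most $n^{1/10}$ hops. A longer cycle contains a vertex from a small random set of sources, and then the broadcast is affordable. The longest cycles are handled on a skeleton graph.

\medskip\noindent\textbf{Undirected Graphs.}
For weighted graphs we use the Thorup--Zwick hierarchy~\cite{TZ05}, analyzed as in the unweighted algorithm of~\cite{CLM26}. It does not apply directly to a skeleton, where a cycle may represent a walk that merely retraces its steps. We overcome this with random edge signs, a device familiar from cycle space sampling~\cite{PT11}. A hopset of the signed double cover then shortens a minimum cycle to polylogarithmically many hops, at a loss of only $1+\epsilon$.

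For girth we count non-backtracking walks, as in the irregular Moore bound of Alon, Hoory and Linial~\cite{AHL02}. The counts give each vertex a level. We show that congestion is small when a search never climbs above the level of its source.

\subsubsection{Roadmap}
Section~\ref{sec:tools} collects standard tools. Section~\ref{sec:dir} proves Theorem~\ref{thm:dir}, Section~\ref{sec:und} proves Theorems~\ref{thm:und} and~\ref{thm:girth}, and Section~\ref{sec:end} lists open problems.

\section{Searches, Rounding and Skeletons}\label{sec:tools}

\noindent\textbf{Searches.}
We work with auxiliary graphs $H$ with positive integer lengths $\ell$ and distances $d$. We call $H$ \emph{local} if it is a subgraph of $G$ with new lengths. We call it an \emph{overlay} if its vertices are nodes of $G$ that know their incident edges in $H$.

A \emph{search} of radius $R$ from $z$ has steps $0,\dots,R$. The source \emph{announces} at step 0. If $y$ announces at step $t$ and $(y,u)$ is an edge, then $u$ is \emph{reached} at step $t+\ell(y,u)$. A vertex announces once, when it is first reached. In a \emph{pruned} search it does so only if a locally checkable condition holds. Each of our conditions, if true at step $t$, is also true at earlier steps. An announcement contains the source, the step and $\tO(1)$ further bits. A \emph{reverse} search follows edges backwards.

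\begin{lemma}\label{lem:cost}
Consider a collection of searches of radius at most $R\ge1$, whose conditions are fixed in advance.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is local and each vertex announces in at most $\kappa$ searches, they can be run in $\tO(\kappa+R)$ rounds.
\item If $H$ is an overlay and there are $M$ announcements in all, they can be run in $\tO(M+RD)$ rounds.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we use random delays~\cite{LMR94,Nan14}. Each source starts after a uniformly random delay in $\{1,\dots,\kappa\}$. The searches do not affect one another, so by a Chernoff bound each vertex makes $O(\log n)$ announcements in each of the $\kappa+R+1$ steps. For (b), we broadcast the announcements of each step.
\end{proof}

\noindent\textbf{Rounding.}
We round weights as in~\cite{Nan14}. Assume that $1/\epsilon$ is an integer. Given a hop bound $h$, let $R=(1+1/\epsilon)h$. For each of the $O(\log n)$ guesses $\omega=1,(1+\epsilon),(1+\epsilon)^2,\dots$, let $\Delta=\epsilon\omega/h$ and give each edge $e$ length $\lceil w(e)/\Delta\rceil$. Two facts are immediate.
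\begin{enumerate}[label=(R\arabic*)]
\item A walk of length $L$ has weight at most $\lfloor\Delta L\rfloor$.
\item For a walk with at most $h$ edges and weight $x$, the guess with $x\le\omega<(1+\epsilon)x$ gives it length at most $R$, and has $\Delta R\le(1+\epsilon)^2x$.
\end{enumerate}
To run a subroutine \emph{with hop bound $h$} is to run it for every guess. Whenever it certifies a closed walk of length at most $kR$, we record the estimate $\lfloor k\Delta R\rfloor$.

\medskip\noindent\textbf{Skeletons.}
The \emph{$h$-skeleton} of a weighted graph $K$ on a vertex set $S$ is built by running forward and reverse searches of radius $R$ from $S$, for every guess. For distinct $u,v\in S$, it has an edge $(u,v)$ if $d(u,v)\le R$ for some guess. The weight of this edge is the least value of $\lfloor\Delta\, d(u,v)\rfloor$ over those guesses. By (R1), each skeleton edge is at least as heavy as some $u$-$v$ walk in $K$. By (R2), a $u$-$v$ path with at most $h$ edges and weight $x$ gives a skeleton edge of weight at most $(1+\epsilon)^2x$. The skeleton is an overlay. By Lemma~\ref{lem:cost}, building it takes $\tO(|S|+h+D)$ rounds if $K$ is local, and $\tO(|S|\,|V(K)|+hD)$ rounds if $K$ is an overlay.

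An \emph{$h$-sample} contains each vertex independently with probability $\min(1,c\ln n/h)$. W.h.p.\ it meets any fixed cycle with more than $h/2$ edges. If the cycle has more than $h$ edges, then w.h.p.\ the sample contains at least two of its vertices and splits it into paths of at most $h$ edges.

\section{Directed Graphs}\label{sec:dir}

In Sections~\ref{sec:prune}--\ref{sec:src}, $H$ is a directed graph with positive integer lengths and $R\ge1$ is an integer. A vertex is \emph{cyclic} if it lies on a closed walk of length at most $2R$. Our subroutines stop and \emph{succeed} when they find a cyclic vertex, and they never succeed otherwise.

\subsection{Pruning with Landmarks}\label{sec:prune}

To make $r$ a \emph{landmark}, we run a reverse search of radius $2R$ from it. Each vertex $u$ learns
\[d^*(u,r)=\min(d(u,r),2R+1),\]
and $r$ learns whether it is cyclic. If some landmark is cyclic we succeed, so the analysis may assume that none is. For a set $W$ of landmarks, define
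\[\delta_W(u,v)=\max\big(\{0\}\cup\{d^*(u,r)-d^*(v,r):r\in W\}\big).\]
This quantity can only grow with $W$, and the triangle inequality gives
\begin{equation}\label{eq:lower}
\delta_W(u,v)\le d(u,v).
\end{equation}
Each vertex $v$ will choose a set $W(v)$ of $\tO(1)$ landmarks. Its \emph{label} lists these landmarks and the values $d^*(v,r)$. A vertex $u$ that sees this label can compute $\delta_{W(v)}(u,v)$.

The next lemma is the tournament argument of~\cite{CLRS20,DV20,CL21}, in the form that we need.

\begin{lemma}\label{lem:prune}
Fix a vertex $v$, an integer $m\ge1$, a set $A$, and values $t(u)\ge d(v,u)$ for $u\in A$. Let $W$ be an $m$-sample of $A$. W.h.p., either $W$ contains a cyclic vertex, or at most $2m$ vertices $u\in A$ satisfy $t(u)+\delta_W(u,v)\le R$.
\end{lemma}
\begin{proof}
For distinct $u,r\in A$, say that $r$ \emph{beats} $u$ if $r$ is cyclic or $t(u)+d^*(u,r)-d^*(v,r)>R$. Suppose that neither vertex beats the other. Then
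\[d^*(u,r)\le R+t(r)-t(u)\qquad\text{and}\qquad d^*(r,u)\le R+t(u)-t(r).\]
The two values sum to at most $2R$, so both are true distances. Hence $r$ is cyclic and beats $u$, a contradiction.

Let $a$ be the number of vertices beaten by fewer than $m$ others. Every pair of them contributes a beating, so $\binom a2\le a(m-1)$ and $a\le2m$. W.h.p.\ each remaining vertex is beaten by a member of $W$. If $W$ has no cyclic vertex, all these vertices violate the inequality.
\end{proof}

We apply the lemma in stages to keep labels short. Given a vertex set $Y$ and an integer $q\ge1$, let $J=\lceil\log_2q\rceil$ and $m_j=\lceil|Y|/2^j\rceil$. The \emph{staged landmarks} for $(Y,q)$ are independent sets $L_1,\dots,L_J$, where $L_j$ is an $m_j$-sample of $Y$. W.h.p.\ $|L_j|=\tO(2^j)$, so there are $\tO(q)$ landmarks in all.

\begin{lemma}\label{lem:table}
Suppose that the staged landmarks for $(Y,q)$ have run their searches, and that the table of values $d^*(r',r)$ between them has been broadcast. Then each vertex $v$ can locally choose a set $W(v)$ of $O(\log^2n)$ landmarks such that w.h.p.\ at most $2\lceil|Y|/q\rceil$ vertices of $Y$ belong to
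\[\Gamma(v)=\{u:d(v,u)+\delta_{W(v)}(u,v)\le R\}.\]
\end{lemma}
\begin{proof}
Start with $W_0=\emptyset$, and define
\[A_j=\{u\in Y:d(v,u)+\delta_{W_j}(u,v)\le R\},\qquad W_j=W_{j-1}\cup(L_j\cap A_{j-1}).\]
The table lets $v$ decide which landmarks lie in $A_{j-1}$. Since $A_{j-1}$ is independent of $L_j$, Lemma~\ref{lem:prune} gives $|A_j|\le2m_j$. This also holds for $j=0$. Hence $|A_{j-1}|\le4m_j$, and w.h.p.\ $|L_j\cap A_{j-1}|=O(\log n)$. Take $W(v)=W_J$.
\end{proof}

In the \emph{labeled search} from $v$, announcements carry the label of $v$. A vertex $u$ first reached at step $t$ announces if $t+\delta_{W(v)}(u,v)\le R$. Only vertices of $\Gamma(v)$ announce. Suppose $v$ lies on a cycle $C$ of length at most $R$. By~\eqref{eq:lower} and induction along $C$, each vertex $u$ of $C$ announces by step $\ell(C[v,u])$. So $v$ is reached again by step $R$, and we succeed.

\begin{lemma}\label{lem:overlay}
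Let $H$ be an overlay with $s$ vertices, and let $q\ge1$ be an integer. There is a subroutine taking $\tO(qs+q^2+s^2/q+RD)$ rounds that succeeds w.h.p.\ if $H$ has a cycle of length at most $R$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:table} with $Y=V(H)$, and run the labeled search from every vertex. The landmarks cause $\tO(qs)$ announcements, the table has $\tO(q^2)$ entries, and the labeled searches cause at most $2s\lceil s/q\rceil$ announcements. The bound follows from Lemma~\ref{lem:cost}(b).
\end{proof}

\subsection{Cycles with Few Hops}\label{sec:few}

We now give a subroutine that never broadcasts a table.

\begin{lemma}\label{lem:few}
Let $H$ be local with vertex set $V$, and let $R\le\sqrt n$. There is a subroutine taking $\tO(R\sqrt n+D)$ rounds that succeeds w.h.p.\ if $H$ has a cycle of length at most $R$.
\end{lemma}

Given sets $W(x)$ for all vertices $x$, call a walk $P=(x_0,\dots,x_p)$ \emph{admissible} if
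\[\ell(P[x_i,x_p])+\delta_{W(x_i)}(x_p,x_i)\le R\qquad\text{for all }0\le i\le p.\]
Every suffix of an admissible walk is admissible. Replacing a suffix by a shorter admissible walk with the same ends preserves admissibility. Therefore a reverse search from $u$ finds the shortest admissible walk to $u$ from every vertex, provided that $x$ announces at step $t$ exactly when $t+\delta_{W(x)}(u,x)\le R$. We call this the \emph{admissible search} from $u$.

Let $q=\lceil R\sqrt n\rceil$, and let $L_1,\dots,L_J$ be the staged landmarks for $(V,q)$. Put $W_0(v)=\emptyset$. Given the sets $W_j(\cdot)$, let $t_j(v,u)$ be the length of a shortest admissible walk from $v$ to $u$, and define
\[A_j(v)=\{u:t_j(v,u)<\infty\},\qquad W_{j+1}(v)=W_j(v)\cup(L_{j+1}\cap A_j(v)).\]
Note that $t_{j+1}\ge t_j$ and $A_{j+1}(v)\subseteq A_j(v)$, and that stage $j$ depends only on $L_1,\dots,L_j$.

\begin{lemma}\label{lem:labels}
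W.h.p., $|A_J(v)|\le 2m_J$ and $|W_J(v)|=O(\log^2n)$ for every $v$. All sets $W_J(v)$ can be computed in $\tO(q+R+D)$ rounds.
\end{lemma}
\begin{proof}
\textbf{\textit{Sizes:}} If $u\in A_j(v)$ with $j\ge1$, then the admissibility condition at $x_0=v$ gives
\[t_{j-1}(v,u)+\delta_{W_j(v)}(u,v)\le R.\]
Lemma~\ref{lem:prune}, with $A=A_{j-1}(v)$ and $t=t_{j-1}(v,\cdot)$, gives $|A_j(v)|\le2m_j$. As before, each stage adds $O(\log n)$ landmarks to $W(v)$.

Write $L_{>j}=L_{j+1}\cup\dots\cup L_J$. This set is independent of $A_j(v)$, and it contains each vertex with probability $\tO(q/n)$. Since $m_j=O(n/2^j)$, w.h.p.
\begin{equation}\label{eq:later}
|L_{>j}\cap A_j(v)|=\tO(q/2^j).
\end{equation}

\noindent\textbf{\textit{Round Complexity:}} All landmarks first run their searches, in $\tO(q+R+D)$ rounds. We maintain the following invariant after stage $j$. Each vertex $v$ knows $W_j(v)$ and $L_{>j}\cap A_j(v)$, and it knows $\delta_{W_j(v)}(u,v)$ for each $u$ in the latter set. This holds for $j=0$, since $A_0(v)=\{u:d(v,u)\le R\}$. The invariant lets us run the stage-$j$ admissible search from any $u\in L_{>j}$, because a vertex $v$ with $u\notin A_j(v)$ can simply stay silent.

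Stage $j+1$ has three parts.
\begin{enumerate}
\item Each vertex $v$ computes $W_{j+1}(v)$ locally.
\item Each $u\in L_{>j+1}$ releases the $\tO(2^j)$ values $d^*(u,r)$ with $r\in L_1\cup\dots\cup L_{j+1}$. Each value travels in its own copy of the stage-$j$ admissible search from $u$. Afterwards, every $v$ with $u\in A_j(v)$ can compute $\delta_{W_{j+1}(v)}(u,v)$.
\item Each $u\in L_{>j+1}$ runs its stage-$(j+1)$ admissible search. A vertex $v$ with $u\notin A_j(v)$ stays silent, which is correct because $A_{j+1}(v)\subseteq A_j(v)$.
\end{enumerate}
This restores the invariant. By~\eqref{eq:later}, a vertex announces in $\tO(q/2^j)\cdot\tO(2^j)=\tO(q)$ searches during the stage. By Lemma~\ref{lem:cost}(a), each of the $O(\log n)$ stages takes $\tO(q+R)$ rounds.
\end{proof}

From now on admissibility refers to the labels $W_J$, and we put $b=2m_J=O(n/q)$. Lemma~\ref{lem:labels} bounds the number of vertices that one source can visit, but not the number of sources that visit one vertex. Algorithm~\ref{alg:few} handles this by turning congested vertices into the next set of sources. A \emph{token} of $v$ describes a walk from $v$, with its edge lengths and the labels of its vertices. An admissible walk has at most $R$ edges, so a token has $\tO(R)$ bits.

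\begin{algorithm}[t]
\caption{Finding a Directed Cycle with Few Hops}\label{alg:few}
\begin{enumerate}[itemsep=1pt]
\item Compute labels by Lemma~\ref{lem:labels}, and set $X=V$.
\item While $X\ne\emptyset$, clear all tokens, unblock all vertices, and do the following.
\begin{enumerate}[itemsep=1pt]
\item At step 0, each $v\in X$ accepts the token consisting of the walk $(v)$, and sends it to its out-neighbors.
\item At step $t=1,\dots,R$, each vertex $u$ considers the received tokens whose walks, extended to $u$, have length $t$. If one of them is a token of $u$, succeed. For each source not yet accepted by $u$, accept one such extended walk if it is admissible.
\item If $u$ has now accepted more than $2b$ sources, it becomes \emph{blocked} and sends nothing further. Otherwise it sends its newly accepted tokens to its out-neighbors.
\item After step $R$, replace $X$ by the set of blocked vertices.
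\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
\textbf{\textit{Round Complexity:}} A vertex $u$ can test admissibility using the labels in the token and its own values $d^*(u,\cdot)$. It accepts a token of $v$ only if $u\in A_J(v)$. So there are at most $b|X|$ acceptances in an iteration, and fewer than $|X|/2$ vertices become blocked. Hence $X$ is empty after $O(\log n)$ iterations. A vertex sends at most $2b$ tokens per step, so a step takes $\tO(bR)$ rounds. The total is $\tO(q+R^2n/q+D)=\tO(R\sqrt n+D)$.

\smallskip\noindent\textbf{\textit{Correctness:}} Let $C$ be a cycle of length at most $R$, and suppose that the algorithm does not succeed. Consider the last iteration in which $X$ contains a vertex $v$ of $C$. No vertex of $C$ is blocked in this iteration. We claim that each vertex $u$ of $C$ accepts a token of $v$ by step $\ell(C[v,u])$.

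This is clear for $u=v$. Otherwise, by induction, the predecessor of $u$ accepts and sends a token whose extension $P$ to $u$ has length at most $\ell(C[v,u])$. Following $P$ and then $C[u,v]$ gives a closed walk of length at most $R$. So every vertex $x$ of $P$ satisfies $\ell(P[x,u])+d(u,x)\le R$, and $P$ is admissible by~\eqref{eq:lower}. Thus $u$ accepts a token of $v$ by step $\ell(P)$, which proves the claim. The predecessor of $v$ then returns a token to $v$ by step $R$, a contradiction.
\end{proof}

\subsection{Cycles Through a Set of Sources}\label{sec:src}

When there are fewer sources we can afford the table. For $X=V$, the next bound is the $n^{2/3}$ bound of~\cite{CLM26}. Its load-balancing loop is modeled on the center selection of Thorup and Zwick~\cite{TZ01}.

\begin{lemma}\label{lem:src}
Let $H$ be local, and let $X$ be a set of $N\ge1$ vertices. There is a subroutine taking $\tO(N^{2/3}+R+D)$ rounds that succeeds w.h.p.\ if some vertex of $X$ lies on a cycle of length at most $R$.
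\end{lemma}
\begin{proof}
Let $q=\lceil N^{1/3}\rceil$. Define the \emph{load} of $y$ to be $\lambda(y)=|\{v\in X:y\in\Gamma(v)\}|$, where $\Gamma(v)$ is as in Lemma~\ref{lem:table}. Adding landmarks to labels never increases a load. Start with $Y=V(H)$ and empty labels, and repeat the following phase while $|Y|>q$.

Apply Lemma~\ref{lem:table} to $(Y,q)$, and add the chosen landmarks to the label of each source. Now $|\Gamma(v)\cap Y|\le4|Y|/q$ for every $v\in X$. Hence at least half the vertices of $Y$ have load at most $8N/q$.

To identify them, sample each source with probability $p=\min(1,cq\ln n/N)$. Each sampled source runs an unpruned search of radius $R$ carrying its label. A vertex $y$ counts the sampled sources $v$ with $y\in\Gamma(v)$, and it leaves $Y$ if the count is at most $16pN/q$. By Chernoff bounds, w.h.p.\ every vertex of load at most $8N/q$ leaves, and every vertex that leaves has load at most $32N/q$.

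Thus there are $O(\log n)$ phases, each taking $\tO(q^2+R+D)$ rounds, and labels keep size $\tO(1)$. Make the at most $q$ vertices that remain in $Y$ landmarks. If none is cyclic, then none lies on a cycle of length at most $R$, and they stay silent from now on. Finally run the labeled search from every source. Each vertex announces at most $32N/q$ times, so this takes $\tO(N/q+R)$ rounds. It succeeds if a source lies on a cycle of length at most $R$.
\end{proof}

\subsection{The Approximation Algorithm}

\begin{algorithm}[t]
\caption{$(2+\epsilon)$-Approximation of Directed Weighted MWC}\label{alg:dir}
Let $q=\lceil\max(n^{1/5},\sqrt D)\rceil$, $h_0=\lceil n^{1/10}\rceil$ and $h_1=\lceil\sqrt{nq}\rceil$.
\begin{enumerate}[itemsep=1pt]
\item Run Lemma~\ref{lem:few} on $G$ with hop bound $h_0$.
\item For each power of two $h$ with $h_0\le h<2h_1$, let $X$ be an $h$-sample of $V$, and run Lemma~\ref{lem:src} on $G$ with hop bound $h$.
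\item Build the $h_1$-skeleton $K$ of $G$ on an $h_1$-sample $S$. Let $s=|S|$ and $h_2=\lceil s/q\rceil$. If $s=0$, go to line 6.
\item Run Lemma~\ref{lem:overlay} on $K$ with parameter $q$ and hop bound $h_2$.
\item Build the $h_2$-skeleton of $K$ on an $h_2$-sample of $S$, broadcast it, and record the weight of its lightest cycle.
\item Return the least recorded estimate, or $\infty$ if there is none.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:dir}.A]
We analyze Algorithm~\ref{alg:dir}.

\smallskip\noindent\textbf{\textit{Correctness:}} Every estimate is at least the weight of some closed walk in $G$. A directed closed walk contains a cycle, so every estimate is at least $g$.

Let $C$ be a minimum weight cycle, with $\eta$ edges. If $\eta\le h_0$, then by (R2) line 1 records an estimate of at most $2(1+\epsilon)^2g$. If $h_0<\eta\le h_1$, consider the power of two with $h/2<\eta\le h$. W.h.p.\ $X$ meets $C$, and line 2 records an estimate of at most $2(1+\epsilon)^2g$.

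If $\eta>h_1$, then w.h.p.\ $K$ has a cycle $C'$ of weight at most $(1+\epsilon)^2g$. If $C'$ has at most $h_2$ edges, line 4 records an estimate of at most $2(1+\epsilon)^4g$. Otherwise line 5 records an estimate of at most $(1+\epsilon)^4g$. Rescaling $\epsilon$ gives the ratio.

\smallskip\noindent\textbf{\textit{Round Complexity:}} Line 1 takes $\tO(n^{1/10}\sqrt n+D)=\tO(n^{3/5}+D)$ rounds. In line 2 we have $|X|=\tO(n^{9/10})$, so it takes $\tO(n^{3/5}+h_1+D)$ rounds. Next, $s=\tO(\sqrt{n/q})$, and line 3 takes $\tO(h_1+D)$ rounds. The sample in line 5 has $\tO(q)$ vertices, so lines 4 and 5 take $\tO(qs+q^2+s^2/q+h_2D)$ rounds. By the choice of $q$,
\[qs=\tO(\sqrt{nq}),\qquad q^2=O(n^{2/5}+D),\qquad s^2/q=\tO(n^{3/5}),\qquad h_2D\le qs+D.\]
Since $\sqrt{nq}=O(n^{3/5}+\sqrt nD^{1/4})$, the bound follows.
\end{proof}

\section{Undirected Graphs}\label{sec:und}

\subsection{Undirected Weighted MWC}

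Give each edge an independent random \emph{sign} in $\{0,1\}$. The \emph{parity} of a walk is the sum of its signs modulo 2, counted with multiplicity. In an odd closed walk of $G$, the edges used an odd number of times form a nonempty subgraph with even degrees. This subgraph contains a cycle, so the walk has weight at least $g$. A fixed minimum weight cycle is odd with probability $1/2$.

\begin{lemma}\label{lem:tz}
Let $H$ be a signed undirected multigraph with $N\le n$ vertices and positive integer lengths, with loops allowed. There is a subroutine consisting of two batches of searches of radius $kR$, in which w.h.p.\ each vertex announces $\tO(N^{1/k})$ times. If $H$ has an odd closed walk of length at most $R$, it certifies one of length at most $kR$.
\end{lemma}
\begin{proof}
Let $U_0=V(H)$ and $U_k=\emptyset$. For $0<i<k$, form $U_i$ by keeping each vertex of $U_{i-1}$ with probability $N^{-1/k}$. The first batch computes $a_i(x)=\min(d(U_i,x),kR)$, using one search from each whole set $U_i$.

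The \emph{cluster} of $z\in U_i$ at level $i<k$ is $\{x:d(z,x)<a_{i+1}(x)\}$. If $x$ is in the cluster and $y$ lies on a shortest $z$-$x$ path, then
\[d(z,y)<a_{i+1}(x)-d(y,x)\le a_{i+1}(y).\]
So a pruned search from $z$ finds the cluster with correct distances. The second batch runs all these searches. Each $x$ also announces the parity $\pi(x)$ of the walk that reached it.

For $i<k-1$, order $U_i$ by distance from $x$. The level-$i$ centers whose clusters contain $x$ precede the first member of $U_{i+1}$, so w.h.p.\ there are $O(N^{1/k}\log n)$ of them. The same bound holds for $|U_{k-1}|$.

Consider an edge $xy$ with sign $\sigma$ and both ends in the cluster of $z$. If $\pi(x)+\sigma+\pi(y)$ is odd, the edge certifies an odd closed walk of length $d(z,x)+\ell(xy)+d(z,y)$.

Now let $C$ be an odd closed walk of length at most $R$. Take the largest $i\le k-1$ such that $d(z,v)\le iR/2$ for some $z\in U_i$ and some $v$ on $C$. The value $i=0$ qualifies. Every $x$ on $C$ has $d(z,x)\le(i+1)R/2$, and $a_{i+1}(x)>(i+1)R/2$ by the choice of $i$. So $C$ lies in the cluster of $z$. The sum of $\pi(x)+\sigma+\pi(y)$ over the edges of $C$ is odd, so some edge of $C$ has an odd term. The length it certifies is at most $2d(z,v)+\ell(C)\le kR$.
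\end{proof}

We need the following result of Elkin and Neiman~\cite{EN16}, as stated in~\cite[Theorem 2]{EN16b}.

\begin{lemma}\label{lem:hopset}
Let $K$ be an undirected weighted overlay with $s$ vertices in a weighted network of hop diameter $D$, whose distances are at least those of the network. Let $0<\gamma<1/2$ and $\beta=(\log s/(\epsilon\gamma))^{O(1/\gamma)}$. W.h.p., in $\tO(s^{1+\gamma}+D)\beta^2$ rounds one can add weighted edges to $K$, known to their endpoints, with two properties. No distance decreases, and any two vertices at distance $x<\infty$ are joined by a path with at most $\beta$ edges and weight at most $(1+\epsilon)x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:und}.A]
Let $h=\lceil n^{(k+1)/(2k+1)}\rceil$, and fix a minimum weight cycle $C$. We repeat the following with $O(\log n)$ independent choices of signs and return the least estimate. W.h.p.\ $C$ is odd in some repetition, and we analyze that repetition.

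\smallskip\noindent\textbf{\textit{Few hops:}} Run Lemma~\ref{lem:tz} on $G$ with hop bound $h$. This takes $\tO(n^{1/k}+h+D)=\tO(h+D)$ rounds. If $C$ has at most $h$ edges, it records an estimate of at most $k(1+\epsilon)^2g$.

\smallskip\noindent\textbf{\textit{Many hops:}} The \emph{double cover} $G_2$ has vertex set $V\times\{0,1\}$. For each edge $xy$ of sign $\sigma$ and each bit $b$, it has an edge from $(x,b)$ to $(y,b\oplus\sigma)$ of the same weight. Adding a link of weight 1 between the two copies of each node gives a network of hop diameter at most $D+1$, which $G$ simulates with constant overhead. These links are used only for communication.

Let $S$ be an $h$-sample of $V$, so that $s=|S|=\tO(n^{k/(2k+1)})$. Build the $h$-skeleton $K$ of $G_2$ on $S\times\{0,1\}$, and add edges to it by Lemma~\ref{lem:hopset} with $\gamma=1/(2k)$. Here $\beta=\tO(1)$. Fold the result into a signed multigraph $H$ on $S$: an edge from $(u,b)$ to $(v,b')$ becomes an edge $uv$ with sign $b\oplus b'$ and the same weight. Run Lemma~\ref{lem:tz} on the overlay $H$ with hop bound $\beta$.

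Each edge of $H$ is at least as heavy as some walk in $G$ with the same ends and the same parity. Hence each odd closed walk of $H$ has weight at least $g$, and all estimates are valid.

Suppose that $C$ has more than $h$ edges. W.h.p.\ $S$ splits it into paths of at most $h$ edges. For $v\in S$ on $C$, the cycle lifts to a path from $(v,0)$ to $(v,1)$ in $G_2$. So these two vertices are at distance at most $(1+\epsilon)^2g$ in $K$. With the added edges, they are joined by a path with at most $\beta$ edges and weight at most $(1+\epsilon)^3g$. This path folds to an odd closed walk in $H$, and we record an estimate of at most $k(1+\epsilon)^5g$.

The skeleton takes $\tO(s+h+D)$ rounds. The added edges and the searches in $H$ take $\tO(s^{1+1/k}+D)=\tO(h+D)$ rounds. Rescaling $\epsilon$ completes the proof.
\end{proof}

\subsection{Undirected Unweighted MWC}

Fix an integer $1\le\rho\le D$, and let
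\[r=\lceil\alpha\rho\rceil,\qquad\mu=(2n)^{1/r},\qquad\tau=\lfloor r/\log_2(2n)\rfloor.\]
Then $\mu^\tau\le2<\mu^{\tau+1}$. Also $\rho+4\tau+1\le r$. This is clear if $\tau=0$, and otherwise $r-\rho\ge(1-1/\alpha)r\ge5\tau$ for large $n$. We describe a test that accepts only if $g\le2r$, and that accepts w.h.p.\ if $g\le2\rho+2$.

A walk is \emph{non-backtracking} if it never immediately reverses an edge. In a forest there is at most one such walk between any two vertices. So two distinct non-backtracking walks with the same ends contain a cycle in their union.

Let $N_j(v)$ count the non-backtracking walks with $j$ edges that start at $v$. The number of such walks with $j+1$ edges that begin with $(u,v)$ is the sum, over neighbors $x\ne u$ of $v$, of the number with $j$ edges that begin with $(v,x)$. Thus the counts for $j+1$ follow from those for $j$ with one exchange between neighbors.

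\begin{algorithm}[t]
\caption{Girth Test with Parameter $\rho$}\label{alg:girth}
\begin{enumerate}[itemsep=1pt]
\item Compute $N_j(v)$ for $j\le r$, capping all counts at $n+1$. If some $N_j(v)>n$, accept.
\item Compute $\tilde F(v)=\sum_{j\le cr\log n}\mu^{-j}N_j(v)$. The \emph{level} of $v$ is $\lfloor\log_{1.4}\tilde F(v)\rfloor$.
\item For each level $i$, let $G_i$ be the subgraph induced by the vertices of level at most $i$.
\begin{enumerate}[itemsep=1pt]
\item Find a maximal set $Z_i$ of level-$i$ vertices whose pairwise distances in $G_i$ exceed $4\tau$.
\item From each $z\in Z_i$, run a search of radius $\rho+4\tau$ in $G_i$. Each announcement names the parent of its sender.
\item Accept if a vertex $u$ of $G_i$ hears from two distinct neighbors in the same search, neither of which has $u$ as its parent.
\end{enumerate}
\item Otherwise reject.
\end{enumerate}
\end{algorithm}

Suppose that line 1 of Algorithm~\ref{alg:girth} does not accept. Splitting a walk into pieces of at most $r$ edges gives $N_j(v)\le n^{\lceil j/r\rceil}$. Define
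\[F(v)=\sum_{j\ge0}\mu^{-j}N_j(v).\]
Each term with $(i-1)r<j\le ir$ is at most $2n/2^i$. Hence $1\le\tilde F(v)\le F(v)\le1+2nr$ and $F(v)\le1.01\tilde F(v)$. In particular there are $O(\log n)$ levels. The counts used in line 2 have $O(\log^2n)$ bits.

\begin{lemma}\label{lem:load}
Each vertex $x$ of $G_i$ is within distance $\rho+4\tau$ in $G_i$ of $O(n^{1/\alpha}\log n)$ vertices of $Z_i$.
\end{lemma}
\begin{proof}
Let $\theta=1.4^i$. Every $z\in Z_i$ has $F(z)\ge\theta$, and every vertex $y$ of $G_i$ has $F(y)\le1.5\theta$.

For a non-backtracking walk $P$ from $x$, let $f(P)$ be the sum of $\mu^{-|Q|}$ over all walks $Q$ in $G$, including the empty one, such that $PQ$ is non-backtracking. For each $j$ we have
\[\sum_{|P|=j}\mu^{-j}f(P)\le F(x)\le1.5\theta.\]
Call $P$ \emph{heavy} if $f(P)\ge\theta/16$. Then at most $24\mu^j$ walks with $j$ edges are heavy.

At most one vertex of $Z_i$ is within distance $2\tau$ of $x$. Consider any other $z\in Z_i$, at distance $t\le\rho+4\tau$, and fix a shortest $x$-$z$ path in $G_i$. Let $j$ be the largest multiple of $\tau+1$ that is at most $t-\tau$. Then $j\ge1$, and $e=t-j$ lies in $[\tau,2\tau]$. Let $P$ be the prefix with $j$ edges, and write the end of the path as $y,a_0,\dots,a_e=z$, where $P$ ends with the edge $(y,a_0)$. We claim that
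\begin{equation}\label{eq:heavy}
F(z)\le\mu^ef(P)+\mu^{-(e+1)}F(y).
\end{equation}

The non-backtracking walks from $z$ that begin with $a_e,\dots,a_0,y$ contribute at most the second term. Any other such walk $Q$ follows this sequence exactly as far as some $a_l$, and then continues with a possibly empty walk $Q'$. Map $Q$ to the walk $a_0,\dots,a_l$ followed by $Q'$. The image extends $P$ without backtracking, since $Q'$ does not begin toward $y$. The map is injective, since for $l<e$ the walk $Q'$ does not begin toward $z$ either. The image has at most $|Q|+e$ edges. This proves~\eqref{eq:heavy}.

Since $\mu^e\le4$ and $\mu^{e+1}\ge2$, inequality~\eqref{eq:heavy} gives $\theta\le4f(P)+0.75\theta$. So $P$ is heavy. Two vertices of $Z_i$ with the same prefix $P$ are both within distance $2\tau$ of $a_0$ in $G_i$, so they coincide. There are at most $r/(\tau+1)=O(\log n)$ possible values of $j$. For each of them, $\mu^j\le\mu^{\rho+4\tau}\le16(2n)^{1/\alpha}$. Summing over $j$ proves the lemma.
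\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
\textbf{\textit{Correctness of the test:}} If line 1 accepts, two distinct non-backtracking walks with at most $r$ edges have the same ends. If line 3(c) accepts, there are two distinct non-backtracking walks from $z$ to $u$, each with at most $\rho+4\tau+1\le r$ edges. In both cases $g\le2r$.

Conversely, let $C$ be a cycle with at most $2\rho+2$ edges, and suppose that line 1 does not accept. Let $v$ be a vertex of $C$ of highest level $i$, so that $C$ lies in $G_i$. By maximality, some $z\in Z_i$ is within distance $4\tau$ of $v$ in $G_i$. All vertices of $C$, except possibly the one opposite $v$, are within distance $\rho+4\tau$ of $z$. Let $u$ be a vertex of $C$ farthest from $z$ in $G_i$. Its two neighbors on $C$ announce in the search from $z$. Neither is farther from $z$ than $u$, so neither has $u$ as its parent. Thus line 3(c) accepts.

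\smallskip\noindent\textbf{\textit{Round Complexity:}} Lines 1 and 2 take $\tO(r+D)=\tO(D)$ rounds. Line 3(a) uses Luby's algorithm~\cite{Lub86}. In each of $O(\log n)$ phases, the active level-$i$ vertices draw random priorities, and minima are flooded for $4\tau$ rounds in $G_i$. Local minima join $Z_i$ and deactivate all vertices within distance $4\tau$. By Lemmas~\ref{lem:load} and~\ref{lem:cost}(a), line 3(b) takes $\tO(n^{1/\alpha}+D)$ rounds per level.

\smallskip\noindent\textbf{\textit{Part A:}} A graph with a cycle has $g\le2D+1$. So if the test rejects $\rho=D$, we output $\infty$. Otherwise, regard $\rho=0$ as rejected, and use binary search to find an accepted $\rho$ for which $\rho-1$ is rejected. W.h.p.\ $g\ge2\rho+1$. We output $\hat g=2\lceil\alpha\rho\rceil$, and
\[g\le\hat g<2\alpha\rho+2<\alpha g+1.\]
Since $\hat g$ is an integer, $\hat g\le\lceil\alpha g\rceil$.

\smallskip\noindent\textbf{\textit{Part B:}} Run part A with $\alpha=1+\epsilon/2$. If $\hat g>4/\epsilon+1$, then $g>2/\epsilon$, and so $\hat g<\alpha g+1\le(1+\epsilon)g$. Otherwise $g=O(1/\epsilon)$, and the algorithm of~\cite{CFG20} computes $g$ exactly in $\tO(g\,n^{1-1/\Theta(g)}+D)=\tO(n^{1-\Omega(\epsilon)}+D)$ rounds.
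\end{proof}

\section{Conclusion and Further Research}\label{sec:end}

We have matched the known lower bounds for approximate MWC at all non-integer ratios above 2 in undirected weighted graphs, and at ratios between 2 and 3 in directed graphs with $D\le n^{2/5}$. We have also given a sublinear approximation scheme for girth. The following questions remain.
\begin{itemize}
\item Can exact girth be computed in $n^{1-\Omega(1)}+\tO(D)$ rounds? Our bound becomes linear as $\alpha$ approaches 1.
\item Do directed graphs follow the step function of Theorem~\ref{thm:und} at ratios above 3?
\item Is the term $\sqrt nD^{1/4}$ in Theorem~\ref{thm:dir} needed when $n^{2/5}<D<n^{2/3}$?
\item Can the $\epsilon$ be removed from the ratios in Theorems~\ref{thm:dir} and~\ref{thm:und}? This would settle the corresponding integer ratios.
\end{itemize}

\end{document}
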